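\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\widehat{\mathfrak{sl}}_N}
\newcommand{\F}{F_{N,n}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\sgn}{\operatorname{sign}}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[prop]{Example}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Ordered spins and the Yangian decomposition]
{Ordered spins and the Yangian decomposition of the Fock and basic modules of $\sll$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Uglov's theorem, which decomposes the Fock and basic modules of $\sll$ into irreducible modules of the Yangian $Y(\gl_N)$ and identifies their Gelfand--Zetlin bases with limits of Macdonald symmetric functions at a root of unity. The Gelfand--Zetlin algebra is diagonalized first, on the component of a state in which the spins are ordered. Irreducibility, the passage to infinitely many particles and the descent to the basic module are then read off from the eigenvalues.
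\end{abstract}

\maketitle

\section{Introduction}

A Yangian symmetry of the level one modules of $\sll$ was found for $N=2$ by Haldane, Ha, Talstra, Bernard and Pasquier \cite{HHTBP} in 1992, and for general $N$ by Schoutens \cite{S}. Kirillov, Kuniba and Nakanishi \cite{KKN} conjectured that the irreducible constituents are labelled by ribbon diagrams. In 1997 Uglov \cite{U1} constructed a family of $Y(\gl_N)$-actions on the Fock module, depending on a parameter $\beta$, and determined their structure.

His theorem has two parts. For $\beta>0$ the Gelfand--Zetlin subalgebra $A(\gl_N)$ has simple spectrum on the Fock module. Its eigenvectors are the Jack($\gl_N$) symmetric functions, which are limits of Macdonald functions at an $N$th root of unity. They group into irreducible submodules, each a tensor product of fundamental modules. At $\beta=\infty$ the action descends to the basic module. The functions labelled by $N$-regular partitions give an eigenbasis there, and the irreducible summands are the modules attached to ribbons. In this article we give a simpler proof of both parts (Theorems \ref{t:fock} and \ref{t:basic}).

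The proof in \cite{U1} first decomposes the space of states of the spin Sutherland model, and then looks for eigenvectors in each summand. The decomposition comes from \cite{TU}, where it is obtained with non-symmetric Jack polynomials and $R$-matrix intertwiners. To locate the eigenvectors one needs an auxiliary eigenbasis of the Hamiltonian and a triangularity theorem for tensor products of fundamental modules \cite{U2}. The limit of infinitely many particles requires a computation with the second order generators of the Yangian. The basic module is treated by Macdonald duality and a dimension formula for ribbon modules. Later work, such as \cite{Ko}, takes these results as its starting point.

We reverse the order, and none of these steps is then needed. On the component of a state with ordered spins, the generators of $A(\gl_N)$ are explicit products of Cherednik--Dunkl operators. This makes them triangular and self-adjoint, so the Jack($\gl_N$) polynomials diagonalize them. The rest follows from the eigenvalues. In each summand only one eigenvalue can belong to a singular vector, which proves irreducibility for the Fock and basic modules at once. The Yangian is generated by $\gl_N$ and $A(\gl_N)$, so the stability of Macdonald polynomials yields the action on the Fock module. Finally, a function with a non-regular label vanishes in the basic module because its eigenvalue occurs there only in a lower degree.

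Several of the ideas have earlier sources. Polynomials with prescribed symmetry, which describe a single spin component, are studied in \cite{BF,KY}. Proposition \ref{p:ordered} is the Yangian counterpart of a formula of Varagnolo and Vasserot \cite[Theorem 3.3]{VV}; see also \cite[Corollary 1.13]{NT}. The closest work is that of Nagao \cite{Na}, who combined their formula with non-symmetric Macdonald polynomials to get triangular eigenvectors in the $q$-Fock space. The irreducibility test is the ``unique dominant monomial'' argument from the theory of $q$-characters \cite{FM,MY}. From \cite{U1,U2} we keep the definitions, and the device of comparing scalar products at integer $\beta$ and continuing rationally. A $q$-analogue of the ribbon decomposition is due to Takemura \cite{T}.

No result of \cite{U1,U2,TU} is assumed. We quote Drinfeld's construction of the finite-particle action, the general facts on Yangians listed in Section \ref{s:yangian}, and standard properties of Macdonald polynomials.

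\section{The space of states of the spin Sutherland model}

\subsection{Notations}
Fix $N\ge2$. The parameter $\beta$ ranges over $(0,\infty]$, and $\alpha=1/\beta\in[0,\infty)$. The symbol $\delta(S)$ is $1$ if the statement $S$ is true and $0$ otherwise.

Write an integer $k$ as $k=\un k-N\ov k$ with $\un k\in\{1,\dots,N\}$, and call $\un k$ its \emph{spin}. Both operations are applied to sequences term by term. For $\kappa\in\Z^n$ let $\kappa^+$ be the non-increasing rearrangement of $\kappa$. Non-increasing sequences are compared in the dominance order $\le$. Let $\LC_n\subset\Z^n$ be the set of strictly decreasing sequences. The \emph{vacuum sequence} is $o=(0,-1,-2,\dots)$, truncated to $n$ terms when necessary.

For $k\in\LC_n$ we have $\ov k=(r_1^{p_1}\cdots r_l^{p_l})$ with $r_1<\dots<r_l$, where the exponents denote multiplicities. The $l$ runs of equal terms are called \emph{blocks}. Spins decrease strictly along a block and are otherwise arbitrary. Thus $p_s\le N$, and exactly $\prod_s\binom N{p_s}$ elements of $\LC_n$ have a given $\ov k$.

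\subsection{States as skew-symmetric polynomials}
Let $V=\C^N$ with basis $v_1,\dots,v_N$ and matrix units $E_{ab}$. We identify
\[
\C[z_1^{\pm1},\dots,z_n^{\pm1}]\otimes V^{\otimes n}=\C[x_1^{\pm1},\dots,x_n^{\pm1}],\qquad
z^{\ov\kappa}\otimes v_{\un\kappa_1}\otimes\dots\otimes v_{\un\kappa_n}=x^\kappa ,
\]
so that $z_i=x_i^{-N}$. The \emph{space of states} $\F$ consists of the vectors skew-symmetric under simultaneous permutations of coordinates and spins, that is, of the skew-symmetric Laurent polynomials in $x$. The \emph{wedges} $\hat u_k=\det(x_j^{k_i})$, $k\in\LC_n$, form a basis of $\F$. The ratio $\hat u_{o+\la}/\hat u_o$ is the Schur polynomial $s_\la$.

For $\ep\in\{1,\dots,N\}^n$, the \emph{component} $\Phi_\ep$ of a Laurent polynomial $\Phi$ is the sum of its terms whose exponent $\kappa$ has $\un\kappa=\ep$. We call $\ep$ \emph{ordered} if $\ep_1\le\dots\le\ep_n$. An element of $\F$ is determined by its ordered components.

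\subsection{The Cherednik--Dunkl operators}
Let $K_{ij}$ exchange $z_i$ and $z_j$ and leave the spins alone. Put $D_i=z_i\partial/\partial z_i$, acting on the first tensor factor, and put
\[
\theta_{ij}=\frac{z_i}{z_i-z_j},\qquad \Theta_{ij}=\theta_{ji}(K_{ij}-1).
\]
The Cherednik--Dunkl operators \cite{C}
\begin{equation}\label{e:d}
d_i=\alpha D_i+n-i+\sum_{j>i}\Theta_{ij}-\sum_{j<i}\Theta_{ji}\qquad(i=1,\dots,n)
\end{equation}
commute with each other and act on each component separately. The next two lemmas are forms of well-known properties of these operators, cf.\ \cite{O}.

Write $\kappa'\prec\kappa$ if $\kappa'^+<\kappa^+$, or if $\kappa'^+=\kappa^+$ and $\kappa'$ is lexicographically greater than $\kappa$.

\begin{lemma}\label{l:tri}
If $\un\kappa$ is ordered, then modulo the monomials $x^{\kappa'}$ with $\kappa'\prec\kappa$ we have
\[
d_ix^\kappa\equiv\bigl(\alpha\ov\kappa_i+\#\{j<i\mid\kappa_j>\kappa_i\}+\#\{j>i\mid\kappa_j\ge\kappa_i\}\bigr)x^\kappa .
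\]
\end{lemma}

\begin{proof}
Let $i<j$, $r=\ov\kappa_i$ and $s=\ov\kappa_j$. Since $\un\kappa_i\le\un\kappa_j$, we have $\kappa_i>\kappa_j$ exactly when $r<s$. Now
\[
\Theta_{ij}\,z_i^rz_j^s=\sum_{h=1}^{r-s}z_i^{r-h}z_j^{s+h}\quad(r\ge s),\qquad
\Theta_{ij}\,z_i^rz_j^s=-\sum_{h=0}^{s-r-1}z_i^{r+h}z_j^{s-h}\quad(r<s).
\]
The sum of the exponents of $x_i$ and $x_j$ is preserved. Again because $\un\kappa_i\le\un\kappa_j$, the new exponent of $x_i$ lies in $(\kappa_i,\kappa_j]$ in the first case and in $(\kappa_j,\kappa_i]$ in the second. A value strictly between $\kappa_i$ and $\kappa_j$ lowers $\kappa^+$. The value $\kappa_j$ in the first case exchanges the two entries and raises $\kappa$ lexicographically. Hence $\Theta_{ij}x^\kappa\equiv-\delta(\kappa_i>\kappa_j)x^\kappa$. Substitute this in \eqref{e:d}.
\end{proof}

For $\beta<\infty$ define a scalar product by integration over the torus $|x_i|=1$:
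\[
(\Phi,\Psi)_\beta=\int\ov\Phi\,\Psi\,\nabla,\qquad \nabla=\prod_{i\ne j}(1-z_i/z_j)^\beta .
\]
It is positive definite. Distinct components are orthogonal, since $\nabla$ depends only on $z$.

\begin{lemma}\label{l:sa}
If $\beta$ is a positive integer, each $d_i$ is self-adjoint for $(\,\cdot\,,\cdot\,)_\beta$.
\end{lemma}

\begin{proof}
On one component the scalar product is the corresponding integral over the torus $|z_i|=1$. Using $\theta_{ij}+\theta_{ji}=1$, write
\[
d_i=\Bigl(\alpha D_i+\sum_{j\ne i}\theta_{ij}\Bigr)+\sum_{j>i}\theta_{ji}K_{ij}-\sum_{j<i}\theta_{ij}K_{ij}.
\]
Each $\theta_{ij}\nabla$ is a Laurent polynomial, so the terms can be integrated separately. On the torus $\ov{\theta_{ij}}=\theta_{ji}$, hence $\theta_{ij}K_{ij}$ is symmetric. The operator in parentheses is symmetric by integration by parts, because $\alpha D_i\nabla=\sum_{j\ne i}(\theta_{ij}-\theta_{ji})\nabla$.
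\end{proof}

\section{The Yangian}\label{s:yangian}

\subsection{Generators and quantum minors}
Our conventions are those of \cite{NT}. The algebra $Y(\gl_N)$ is generated by the coefficients of the series $T_{ab}(u)=\delta_{ab}+\sum_{s\ge1}T_{ab}^{(s)}u^{-s}$, $1\le a,b\le N$, subject to
\[
(u-v)[T_{ab}(u),T_{cd}(v)]=T_{cb}(v)T_{ad}(u)-T_{cb}(u)T_{ad}(v).
\]
The coproduct is $T_{ab}(u)\mapsto\sum_cT_{ac}(u)\otimes T_{cb}(u)$. For $f\in1+u^{-1}\C[[u^{-1}]]$ let $\omega_f$ be the automorphism $T_{ab}(u)\mapsto f(u)T_{ab}(u)$.

The elements $E_{ba}=T^{(1)}_{ab}$ span a copy of $\gl_N$, and
\[
[T^{(1)}_{ab},T_{cd}(v)]=\delta_{ad}T_{cb}(v)-\delta_{cb}T_{ad}(v).
\]
Thus $T_{cd}(v)$ has weight $e_d-e_c$, where $e_a$ is the weight of $v_a$. Commutators with $\gl_N$ produce first all $T_{1b}(v)$ and then all $T_{ab}(v)$ from $T_{11}(v)$. Therefore
\begin{equation}\label{e:gen}
\text{$Y(\gl_N)$ is generated by $\gl_N$ and the coefficients of $T_{11}(u)$.}
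\end{equation}

For subsets $I=\{i_1<\dots<i_m\}$ and $J=\{j_1<\dots<j_m\}$ of $\{1,\dots,N\}$ the quantum minor is
\[
Q_{IJ}(u)=\sum_{w\in S_m}\sgn(w)\,T_{i_1j_{w(1)}}(u)\,T_{i_2j_{w(2)}}(u-1)\cdots T_{i_mj_{w(m)}}(u-m+1).
\]
Its coproduct is $\sum_KQ_{IK}(u)\otimes Q_{KJ}(u)$ \cite[Proposition 1.11]{NT}. Put $A_0(u)=1$ and $A_m(u)=Q_{II}(u)$ for $I=\{1,\dots,m\}$. The coefficients of $A_m(u)$ are central in $Y(\gl_m)$, and for $m=1,\dots,N$ together they generate the commutative algebra $A(\gl_N)$. A finite-dimensional irreducible module is \emph{tame} if $A(\gl_N)$ acts on it diagonalizably.

Let $V_{(1^p)}(h)$ be the \emph{fundamental module} $\bigwedge^pV$ with $T_{ab}(u)=\delta_{ab}+(u+h)^{-1}E_{ba}$. On $V_{(1)}(h)=V$ we have
\begin{equation}\label{e:AV}
A_m(u)v_c=\Bigl(1+\frac{\delta(c\le m)}{u+h}\Bigr)v_c .
\end{equation}
This is immediate for $c=1$ and for $c>m$, and the other cases follow because $A_m(u)$ commutes with $\gl_m$.

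\subsection{Finite-dimensional irreducible modules}
A non-zero vector is \emph{singular} if it is killed by all $T_{ab}(u)$ with $a>b$.

\begin{thm}[Drinfeld \cite{D2}; see \cite{NT}]\label{t:drinfeld}
A finite-dimensional irreducible $Y(\gl_N)$-module has a singular vector, unique up to a factor. It is an eigenvector of $A(\gl_N)$, and on it
\begin{equation}\label{e:H}
\frac{A_{m+1}(u)A_{m-1}(u-1)}{A_m(u)A_m(u-1)}=\frac{P_m(u-1)}{P_m(u)}\qquad(m=1,\dots,N-1)
\end{equation}
for some monic polynomials $P_m$. These \emph{Drinfeld polynomials} determine the module up to an automorphism $\omega_f$.
\end{thm}

The Drinfeld polynomials of $V_{(1^p)}(h)$ are $P_m(u)=(u+h+1-p)^{\delta(m=p)}$. A tensor product of irreducible modules has a composition factor, coming from the product of the singular vectors, whose Drinfeld polynomials are the products of those of the factors.

The following modules are needed only to give the summands of the basic module their names. For a skew diagram $\nu/\mu$ with columns of height at most $N$, let $V_{\nu,\mu}$ be the irreducible module of \cite[Section 2]{NT}. It has $P_m(u)=\prod_c(u+c)$, where $c$ runs over the contents (column number minus row number) of the bottom squares of the columns of height $m$. Let ${}^\sigma V_{\nu,\mu}(h)$ be obtained by pulling it back first through $\sigma:T(u)\mapsto T(-u)^{-1}$ and then through $T(u)\mapsto T(u+h)$. The map $\sigma$ fixes $\gl_N$, and by \cite[Lemma 1.5]{NT} the series $\sigma(A_m(u))$ acts on the singular vector as $A_m(m-1-u)^{-1}$. So $\sigma$ replaces $P_m(u)$ by $\pm P_m(m-1-u)$, and the Drinfeld polynomials of ${}^\sigma V_{\nu,\mu}(h)$ are
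\begin{equation}\label{e:skew}
P_m(u)=\prod_c(u+h+1-m-c).
\end{equation}

\section{The action of the algebra $A(\gl_N)$ on the space of states}

\subsection{Ordered components}
Since the $d_i$ commute, they may serve as the parameters $h$ in a tensor product of $n$ modules $V_{(1)}(h)$. This gives the action
\[
T_{ab}(u)=\sum_{c_1,\dots,c_{n-1}}L^{(1)}_{ac_1}(u)L^{(2)}_{c_1c_2}(u)\cdots L^{(n)}_{c_{n-1}b}(u),\qquad
L^{(i)}_{ab}(u)=\delta_{ab}+(u+d_i)^{-1}E^{(i)}_{ba},
\]
where $E^{(i)}_{ba}$ acts on the $i$th spin. By \cite{D1,BGHP} it preserves $\F$. This is the Yangian action of the spin Sutherland model.

\begin{prop}\label{p:ordered}
If $\ep$ is ordered, then for every $\Phi$
\begin{equation}\label{e:ordered}
\bigl(A_m(u)\Phi\bigr)_\ep=\prod_{i:\ \ep_i\le m}\Bigl(1+\frac1{u+d_i}\Bigr)\,\Phi_\ep .
\end{equation}
\end{prop}

\begin{proof}
By the coproduct formula, $A_m(u)$ is the sum of the products $Q^{(1)}_{I_0I_1}\cdots Q^{(n)}_{I_{n-1}I_n}$ over all sequences of $m$-element sets with $I_0=I_n=\{1,\dots,m\}$. Here $Q^{(i)}$ is a minor of $L^{(i)}$. The minor $Q_{IJ}$ has weight $\sum_{c\in J}e_c-\sum_{c\in I}e_c$. So for $I\ne J$ it maps $V$ into the span of the $v_c$ with $c\in J\setminus I$.

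Take a non-constant sequence, and let $i<j$ be the first and last steps at which it changes. The $i$th factor produces a spin greater than $m$, and the $j$th factor produces a spin at most $m$. Such a term has no ordered component. The constant sequence gives \eqref{e:ordered} by \eqref{e:AV}.
\end{proof}

For $k\in\LC_n$ put
\[
c_i=c_i(k)=\alpha\ov k_i+i-1,\qquad A_m(u;k)=\prod_{i:\ \un k_i\le m}\frac{u+c_i+1}{u+c_i}.
\]

\begin{prop}\label{p:tri}
{\rm(i)} The vector $A_m(u)\hat u_k-A_m(u;k)\hat u_k$ is a combination of wedges $\hat u_l$ with $l<k$.

{\rm(ii)} If $\beta$ is a positive integer, the coefficients of $A_m(u)$ are self-adjoint on $\F$.
\end{prop}

\begin{proof}
(i) Let $\ep$ be the ordered rearrangement of $\un k$. Since $A_m(u)$ has weight zero, every wedge $\hat u_l$ occurring in $A_m(u)\hat u_k$ has a non-zero $\ep$-component, made of monomials whose exponents are rearrangements of $l$. Let $x^\kappa$ be the $\prec$-greatest monomial of $(\hat u_k)_\ep$. If $\kappa_i=k_j$, the diagonal coefficient in Lemma \ref{l:tri} is $c_j$. So by \eqref{e:ordered}, $(A_m(u)\hat u_k)_\ep$ equals $A_m(u;k)(\hat u_k)_\ep$ modulo monomials $x^{\kappa'}$ with $\kappa'\prec\kappa$. Hence all $l\le k$, and the coefficient of $\hat u_k$ is $A_m(u;k)$.

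(ii) For $\Phi,\Psi\in\F$ we have $(\Phi,\Psi)_\beta=\sum_\ep n_\ep(\Phi_\ep,\Psi_\ep)_\beta$, where $\ep$ runs over ordered sequences and $n_\ep$ is the number of rearrangements of $\ep$. On each of these components a coefficient of $A_m(u)$ is a real polynomial in the commuting self-adjoint operators $d_i$.
\end{proof}

\subsection{Consequences of the eigenvalue formula}
We use twice that a rational function $R$ with monic numerator and denominator is determined by $R(u+1)/R(u)$. Note also that
\begin{equation}\label{e:gap}
c_{i+1}-c_i=1+\alpha(\ov k_{i+1}-\ov k_i)\ge1 .
\end{equation}

\begin{lemma}\label{l:simple}
The functions $A_1(u;k),\dots,A_N(u;k)$ determine $\un k$. If $\alpha>0$, then $A_N(u;k)$ determines $\ov k$.
\end{lemma}

\begin{proof}
We have $A_m(u;k)=R(u+1)/R(u)$ with $R=\prod_{\un k_i\le m}(u+c_i)$. So $A_m(u;k)$ determines the set $\{c_i\mid\un k_i\le m\}$. The $c_i$ increase strictly, and both claims follow.
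\end{proof}

\begin{prop}\label{p:irr}
Let $K\subset\LC_n$ be a non-empty set of sequences with a common $\ov k=(r_1^{p_1}\cdots r_l^{p_l})$. If $\alpha=0$, assume that $k_i-k_{i+1}\le N$ for all $k\in K$ and $i<n$. Let $M$ be a $Y(\gl_N)$-module with a basis $\{X_k\mid k\in K\}$ such that $A_m(u)X_k=A_m(u;k)X_k$ for all $m$.

Then $M$ is irreducible. Its singular vector is the $X_k$ whose $s$th block has the spins $p_s,p_s-1,\dots,1$ for every $s$, and its Drinfeld polynomials are
\begin{equation}\label{e:DP}
P_m(u)=\prod_{s:\ p_s=m}(u+\alpha r_s+p_1+\dots+p_{s-1}).
\end{equation}
\end{prop}

\begin{proof}
The left side of \eqref{e:H} acts on $X_k$ by $R_m(u-1)/R_m(u)$, where
\[
R_m(u)=\prod_{\un k_i=m}(u+c_i)\Big/\prod_{\un k_i=m+1}(u+c_i+1).
\]
Call $k$ \emph{dominant} if $R_1,\dots,R_{N-1}$ are polynomials. The joint eigenvalues of $A(\gl_N)$ on $M$, counted with multiplicity, are those on its composition factors. By Theorem \ref{t:drinfeld} each factor accounts for at least one dominant $k$. It remains to show that at most one $k\in K$ is dominant.

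Let $k$ be dominant and $\un k_i>1$. The factor $u+c_i+1$ must cancel, so $c_j=c_i+1$ and $\un k_j=\un k_i-1$ for some $j$. By \eqref{e:gap}, $j=i+1$. Moreover $\ov k_{i+1}=\ov k_i$. For $\alpha>0$ this follows from \eqref{e:gap}, and for $\alpha=0$ from
\[
1+N(\ov k_{i+1}-\ov k_i)=k_i-k_{i+1}\le N .
\]
Thus the spins of each block decrease in steps of one and end with $1$. This determines $k$. For this $k$ only the factors at the first places of the blocks survive in $R_m$, which gives \eqref{e:DP}.
\end{proof}

\section{Jack($\gl_N$) polynomials and the decomposition of the space of states}

\subsection{Jack($\gl_N$) symmetric functions}
Let $P_\la(q,t)$ be the Macdonald symmetric function \cite[Chapter VI]{M}, and let $\zeta$ be a primitive $N$th root of unity. Following Uglov, for $\gamma>0$ put
\[
P_\la^{(\gamma,N)}=\lim_{p\to1}P_\la(\zeta p,\zeta p^\gamma).
\]

\begin{lemma}\label{l:limit}
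The limit exists. Its coefficients in the monomial basis are real rational functions of $\gamma$ without poles in $(0,\infty]$.
\end{lemma}

\begin{proof}
By the tableau formula \cite[VI (6.24), (7.13$'$)]{M}, each coefficient of $P_\la(q,t)$ is a finite sum of products of expressions
\[
\psi_{\nu/\mu}=\prod_s\frac{b_\mu(s)}{b_\nu(s)},\qquad b_\nu(s)=\frac{1-q^at^{l+1}}{1-q^{a+1}t^l}.
\]
Here $\nu/\mu$ is a horizontal strip, $s$ runs over the squares that lie in a row meeting the strip but in no column meeting it, and $a,l$ are the arm and leg of $s$. The limit of $b_\nu(s)$ is $(a+\gamma l+\gamma)/(a+\gamma l+1)$ if $N$ divides the hook length $a+l+1$, and is $1$ otherwise. It is finite and non-zero for $0<\gamma<\infty$.

The same holds at $\gamma=\infty$, except for a simple pole when $l=0$ and $N$ divides the hook length. In row $i$ the relevant squares with $l=0$ number $L=\mu_i-\nu_{i+1}$. Their hook lengths are $1,\dots,L$ in $\mu$, and are $L$ consecutive integers in $\nu$. The second list contains at least as many multiples of $N$ as the first, so $\psi_{\nu/\mu}$ has no pole at $\gamma=\infty$.
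\end{proof}

From now on $P_\la=P_\la^{(N\beta+1,N)}$, for $0<\beta\le\infty$. The following properties pass to the limit from \cite[VI, \S4]{M}. The function $P_\la$ is homogeneous of degree $|\la|$ and unitriangular with respect to both monomial and Schur functions. In $n$ variables it vanishes if the length $\ell(\la)$ exceeds $n$, and otherwise $P_{\la+(1^n)}=x_1\cdots x_nP_\la$. The last rule defines $P_\la(x_1,\dots,x_n)$ for all non-increasing $\la\in\Z^n$. We obtain a basis of $\F$:
\begin{equation}\label{e:X}
X_k=\hat u_o\,P_{k-o}(x_1,\dots,x_n)=\hat u_k+\sum_{l<k}x_{kl}\,\hat u_l\qquad(k\in\LC_n).
\end{equation}
The sum is finite, and the $x_{kl}$ are rational in $\alpha$ and regular on $[0,\infty)$.

\subsection{The eigenbasis and the decomposition}

\begin{thm}\label{t:eigen}
For $0<\beta\le\infty$ we have $A_m(u)X_k=A_m(u;k)X_k$ for all $k\in\LC_n$ and $m=1,\dots,N$.
\end{thm}

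\begin{proof}
Let first $\beta$ be a positive integer, and put $\gamma=N\beta+1$. The polynomials $P_\la(q,q^\gamma)$ are pairwise orthogonal for the constant term pairing with the weight $\prod_{i\ne j}\prod_{r=0}^{\gamma-1}(1-q^rx_i/x_j)$ \cite[VI (9.5)]{M}. For $q=\zeta p$ we have $q^\gamma=\zeta p^\gamma$, and as $p\to1$ the weight tends to
\[
\prod_{i\ne j}(1-x_i/x_j)(1-x_i^N/x_j^N)^\beta=|\hat u_o|^2\,\nabla .
\]
So the $X_k$ are orthogonal for $(\,\cdot\,,\cdot\,)_\beta$. By Proposition \ref{p:tri} and \eqref{e:X}, $A_m(u)$ is self-adjoint and is triangular in this orthogonal basis, with diagonal entries $A_m(u;k)$. Hence it is diagonal.

Each coefficient of $A_m(u)X_k-A_m(u;k)X_k$ is rational in $\alpha$, is regular on $[0,\infty)$, and vanishes at $\alpha=1,\frac12,\frac13,\dots$. It is therefore zero.
\end{proof}

\begin{eg}
Let $N=n=2$. The components with $\ep=(1,2)$ of $\hat u_{(2,-1)}$ and $\hat u_{(1,0)}$ are $-z_1$ and $z_2$, times $v_1\otimes v_2$. Here $d_1z_1=(1+\alpha)z_1+z_2$ and $d_1z_2=0$, so $z_1+z_2/(1+\alpha)$ is an eigenvector. This gives $P_{(2)}=s_{(2)}-s_{(1,1)}/(1+\alpha)$, whose coefficient of $x_1x_2$ is $1/(\beta+1)$. It agrees with the limit of Macdonald's coefficient $(1+q)(1-t)/(1-qt)$.
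\end{eg}

For $\mm=(r_1^{p_1}\cdots r_l^{p_l})$ of length $n$, with all $p_s\le N$, let $\F(\mm)$ be the span of the $X_k$ with $\ov k=\mm$. Put
\begin{equation}\label{e:as}
a_s=\alpha r_s-1+p_1+\dots+p_s .
\end{equation}

\begin{thm}\label{t:finite}
For $0<\beta\le\infty$ each $\F(\mm)$ is a submodule of $\F$. For $\beta<\infty$ it is irreducible and, up to an automorphism $\omega_f$, isomorphic to $V_{(1^{p_1})}(a_1)\otimes\dots\otimes V_{(1^{p_l})}(a_l)$.
\end{thm}

\begin{proof}
Let $\alpha>0$. By Theorem \ref{t:eigen} and Lemma \ref{l:simple}, $\F(\mm)$ is an eigenspace of the central series $A_N(u)$, hence a submodule. By Proposition \ref{p:irr} it is irreducible, with Drinfeld polynomials \eqref{e:DP}. The tensor product has a composition factor with the same polynomials. It also has the same dimension $\prod_s\binom N{p_s}$ as $\F(\mm)$, so it coincides with that factor.

By \eqref{e:X} the matrix elements of the Yangian generators in the basis $\{X_k\}$ are continuous at $\alpha=0$. So $\F(\mm)$ is a submodule for $\alpha=0$ as well.
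\end{proof}

\section{Yangian action on the Fock module}

\subsection{Construction of the action}
The Fock module $F$ of $\sll$ is the space of symmetric functions, with $s_\la$ corresponding to the semi-infinite wedge $\hat u_{o+\la}$ \cite{JM}. The \emph{coordinate configuration} and the \emph{spin configuration} of a partition $\la$ are the infinite sequences
\[
\mm(\la)=\ov{o+\la},\qquad \ep(\la)=\un{o+\la}.
\]
The coordinate configurations form the set $W$ of non-decreasing sequences $\mm=(r_1^{p_1}r_2^{p_2}\cdots)$ with $p_s\le N$ that eventually agree with $\ov o=(1^N2^N\cdots)$. Let $l(\mm)$ be the last $s$ with $p_s<N$, or $0$ if there is none. The integer $o_{rN+1}=-rN$ is the greatest $k$ with $\ov k=r+1$, so
\begin{equation}\label{e:length}
\ell(\la)\le rN\iff\mm(\la)_{rN+1}=r+1 .
\end{equation}

For $r\ge1$ define $\rho_r:F\to F_{N,rN}$ by $\rho_r(g)=\hat u_o\,g(x_1,\dots,x_{rN})$. It sends $s_\la$ to $\hat u_{o+\la}$ and $P_\la$ to $X_{o+\la}$ if $\ell(\la)\le rN$, and kills both otherwise. As in \cite{U1}, renormalize the action on $F_{N,rN}$ by setting
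\[
\ov T_{ab}(u)=f(u;r)\,T_{ab}(u),\qquad f(u;r)=\prod_{s=1}^r\frac{u+(\alpha+N)s-1}{u+(\alpha+N)s}.
\]
Put
\begin{equation}\label{e:Abar}
\ov A_m(u;\la)=A_m(u;o+\la)/A_m(u;o).
\end{equation}
The right side may be computed with any number $n\ge\ell(\la)$ of particles, since the factors with $i>\ell(\la)$ cancel.

\begin{prop}\label{p:action}
For $0<\beta\le\infty$ there is a unique action of $Y(\gl_N)$ on $F$ such that $\rho_rT_{ab}(u)=\ov T_{ab}(u)\rho_r$ for all $r$. In this action $A_m(u)P_\la=\ov A_m(u;\la)P_\la$.
\end{prop}

These intertwining relations are the definition of the action $Y(\gl_N;\beta)$ in \cite{U1}.

\begin{proof}
The map $\rho=(\rho_r)_{r\ge1}$ embeds $F$ in the product of the renormalized modules $F_{N,rN}$. We must show that its image is a submodule. By \eqref{e:gen} it suffices to consider $A_1(u)=T_{11}(u)$ and $\gl_N$.

The term of $o$ with $\ov o_i=s$ and $\un o_i=a$ has $c_i=(\alpha+N)s-a$. Hence $f(u;r)\cdots f(u-m+1;r)=A_m(u;o)^{-1}$. By Theorem \ref{t:eigen}, the renormalized $A_m(u)$ multiplies $\rho_r(P_\la)$ by $\ov A_m(u;\la)$ for every $r$. So $\rho(P_\la)$ is an eigenvector with this eigenvalue.

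The operator $\ov T^{(1)}_{ab}=\sum_iE^{(i)}_{ba}-r\delta_{ab}$ changes the spins of a wedge $\hat u_k$ but not $\ov k$. For $rN\ge\ell(\la)$ it therefore sends $\rho_r(s_\la)$ to $\rho_r(g)$, where $g$ is a combination of the $s_\mu$ with $\mm(\mu)=\mm(\la)$. Increasing $r$ by one appends a full block $\bigwedge^NV$, on which $E_{ba}-\delta_{ab}$ vanishes. So $g$ does not depend on $r$. For $rN<\ell(\la)$ both $\rho_r(s_\la)$ and $\rho_r(g)$ vanish by \eqref{e:length}. Thus $\ov T^{(1)}_{ab}\rho(s_\la)=\rho(g)$.
\end{proof}

\subsection{Decomposition of the Fock module}
For $\mm\in W$ let $F(\mm;\beta)$ be the span of the $P_\la$ with $\mm(\la)=\mm$.

\begin{thm}\label{t:fock}
For $0<\beta\le\infty$ we have $F=\bigoplus_{\mm\in W}F(\mm;\beta)$, a direct sum of $Y(\gl_N)$-submodules. For $\beta<\infty$ the following holds.

{\rm(i)} The Jack$(\gl_N)$ symmetric functions $P_\la^{(N\beta+1,N)}$ form the unique, up to normalization, eigenbasis of $A(\gl_N)$ in $F$. The eigenvalues are given by \eqref{e:Abar} and are pairwise distinct.

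{\rm(ii)} Each $F(\mm;\beta)$ is irreducible and tame. Up to an automorphism $\omega_f$ it is isomorphic to
\[
V_{(1^{p_1})}(a_1)\otimes\dots\otimes V_{(1^{p_l})}(a_l),\qquad l=l(\mm),
\]
with $a_s$ given by \eqref{e:as}.
\end{thm}

\begin{proof}
Let $y\in Y(\gl_N)$ and $yP_\la=\sum_\mu y_\mu P_\mu$. Apply $\rho_r$ with $rN$ at least the length of every partition involved. Theorem \ref{t:finite} shows that $y_\mu=0$ unless $\mm(\mu)=\mm(\la)$. So $F(\mm;\beta)$ is a submodule.

Part (i) follows from Proposition \ref{p:action} and Lemma \ref{l:simple}. For (ii), choose $r$ so that $\mm$ agrees with $\ov o$ beyond the place $rN$. By \eqref{e:length}, $\rho_r$ maps $F(\mm;\beta)$ bijectively onto $F_{N,rN}(\mm_1,\dots,\mm_{rN})$, and Theorem \ref{t:finite} applies. The factors with $s>l(\mm)$ are one-dimensional and contribute only an automorphism $\omega_f$.
\end{proof}

\section{Yangian action on the basic module}

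In this section $\beta=\infty$, so that $\alpha=0$ and $P_\la=P_\la^{(\infty,N)}$.

\subsection{Descent of the action}
Let $S_N\subset F$ be the ideal generated by the power sums whose degree is divisible by $N$, and let $V_N$ be the algebra generated by the other power sums. Then $F=V_N\oplus S_N$, and $V_N\cong F/S_N$ is the basic module of $\sll$ \cite{JM}. Let $\pi:F\to V_N$ be the projection.

At $\alpha=0$ the operators $d_i$ contain no derivatives. They therefore commute with multiplication by $\sum_iz_i^{-j}=\sum_ix_i^{jN}$, and so does the Yangian on each $F_{N,rN}$. Since $\rho$ is injective, the Yangian on $F$ commutes with multiplication by the power sum of degree $jN$ (cf.\ \cite{STU}). Thus $S_N$ is a submodule. We give $V_N$ the quotient action, for which $\pi$ is a homomorphism.

Call $\la$ \emph{$N$-regular} if $\la_i-\la_{i+1}<N$ for all $i$. For $k=o+\la$ this means $k_i-k_{i+1}\le N$. Let $\Pi_N$ be the set of such partitions, and put $P_\la^{(N)}=\pi(P_\la)$.

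\begin{prop}\label{p:proj}
The functions $P^{(N)}_\la$, $\la\in\Pi_N$, form an eigenbasis of $A(\gl_N)$ in $V_N$, with the pairwise distinct eigenvalues
\begin{equation}\label{e:Abasic}
\ov A_m(u;\la)=\prod_{i\ge1}\frac{u+i-1+\delta(\ep(\la)_i\le m)}{u+i-1+\delta(\un o_i\le m)} .
\end{equation}
If $\la\notin\Pi_N$, then $\pi(P_\la)=0$.
\end{prop}

\begin{proof}
Dividing each difference $\la_i-\la_{i+1}$ by $N$, we write any partition uniquely as $\la=\la^\circ+N\nu$ with $\la^\circ\in\Pi_N$ and $\nu$ a partition. Two partitions have the same spin configuration exactly when they have the same $\la^\circ$.

The monomial symmetric functions $m_{N\nu}$ form a basis of the algebra generated by the power sums of degree divisible by $N$. The product $m_{N\nu}P_{\la^\circ}$ is $m_\la$ plus lexicographically lower terms. So these products form a basis of $F$, and those with $\nu\ne\emptyset$ span $S_N$. Hence the $\pi(P_{\la})$ with $\la\in\Pi_N$ form a basis of $V_N$.

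At $\alpha=0$ the eigenvalue \eqref{e:Abar} becomes \eqref{e:Abasic}. It depends only on $\ep(\la)$, and by Lemma \ref{l:simple} it determines $\ep(\la)$. So the spectrum on $V_N$ is simple, and $\pi(P_\la)$ is a multiple of $\pi(P_{\la^\circ})$ for every $\la$. If $\la\ne\la^\circ$ the two have different degrees, and $\pi(P_\la)=0$.
\end{proof}

\begin{rmk}
Uglov also expresses $P^{(N)}_\la$ through the parameter $\gamma=0$. We do not use this form, but recall how it arises. Macdonald's duality \cite[VI (5.1)]{M}, taken in the limit $p\to1$ and then $\gamma\to\infty$, reads
\[
P_\la^{(N)}=\prod_s\frac{l(s)}{l(s)+1}\cdot\omega\bigl(P_{\la'}^{(0,N)}\bigr)\qquad(\la\in\Pi_N).
\]
Here $\omega$ is the involution $s_\mu\mapsto s_{\mu'}$, and $s$ runs over the squares of $\la$ with hook length divisible by $N$. Their legs $l(s)$ are positive because $\la$ is $N$-regular.
\end{rmk}

\subsection{Ribbons and the decomposition of the basic module}
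Let $W_N$ be the set of $\mm\in W$ with $r_{s+1}=r_s+1$ for all $s$. For $k=o+\la$, the inequality $k_i-k_{i+1}\le N$ is automatic inside a block. Between two blocks it says that $r_{s+1}=r_s+1$ and $\un k_{i+1}\ge\un k_i$. The condition on spins holds if each block ends with spin $1$. Hence $W_N=\{\mm(\la)\mid\la\in\Pi_N\}$.

A \emph{ribbon} is a connected skew diagram containing no $2\times2$ square. For $\mm\in W_N$ let $\theta(\mm)$ be the ribbon whose columns, from right to left, have the heights $p_1,\dots,p_{l(\mm)}$. Since $\mm$ eventually agrees with $\ov o$, the sum of these heights is $N r_{l(\mm)}$ when $l(\mm)>0$, and so they determine $\mm$. Thus $\theta$ is a bijection from $W_N$ onto the set of ribbons (the empty one included) whose size is divisible by $N$, whose columns have height at most $N$, and whose leftmost column has height less than $N$.

Write $\ep(\la)$ along $\theta(\mm)$, starting from the top right square. This identifies the $\la\in\Pi_N$ having $\mm(\la)=\mm$ with the fillings by $1,\dots,N$ that decrease strictly down the columns and weakly along the rows, as in \cite{KKN}. We place the ribbon as a skew diagram $\theta(\mm)=\nu/\mu$ that meets the first row and the first column.

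\begin{thm}\label{t:basic}
The basic module decomposes under $Y(\gl_N)$ as
\[
V_N=\bigoplus_{\mm\in W_N}V_N(\mm),\qquad
V_N(\mm)=\bigoplus_{\la\in\Pi_N,\ \mm(\la)=\mm}\C\,P^{(N)}_\la .
\]
Each $V_N(\mm)$ is an irreducible tame module, and the $P_\la^{(N)}$ form its unique, up to normalization, eigenbasis of $A(\gl_N)$. Its Drinfeld polynomials are
\begin{equation}\label{e:DPbasic}
P_m(u)=\prod_{s:\ p_s=m}(u+p_1+\dots+p_{s-1})\qquad(m=1,\dots,N-1).
\end{equation}
Up to an automorphism $\omega_f$ it is isomorphic to ${}^\sigma V_{\nu,\mu}(\nu_1-1)$, where $\nu/\mu=\theta(\mm)$.
\end{thm}

\begin{proof}
By Proposition \ref{p:proj}, $V_N$ is the stated direct sum, the spectrum is simple, and $V_N(\mm)=\pi(F(\mm;\infty))$. So $V_N(\mm)$ is a submodule by Theorem \ref{t:fock}. Take $n=rN$ large and undo the twist by $f(u;r)$. The eigenvalues on $V_N(\mm)$ become $A_m(u;k)$, where $k=o+\la$ satisfies $k_i-k_{i+1}\le N$. Proposition \ref{p:irr} now gives irreducibility and \eqref{e:DPbasic}.

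The $i$th square of $\nu/\mu$, counted from the top right, has content $\nu_1-i$. So the bottom square of the column of height $p_s$ has content $c=\nu_1-(p_1+\dots+p_s)$. With $h=\nu_1-1$, formula \eqref{e:skew} turns into \eqref{e:DPbasic}, and Theorem \ref{t:drinfeld} completes the proof.
\end{proof}

\begin{eg}
Let $N=3$ and $\mm=(0^2\,1\,2^3\,3^3\cdots)$. For $\beta<\infty$ the module $F(\mm;\beta)$ is, up to $\omega_f$, the nine-dimensional product $V_{(1^2)}(1)\otimes V_{(1)}(\alpha+2)$. The only dominant spin configuration begins with $(2,1,1)$ and belongs to $\la=(2,2)$. At $\beta=\infty$ a second one becomes dominant, that of $\la=(3,3)$. It is the spin configuration of the empty partition, so $\pi(P_{(3,3)})=0$. The other eight functions span the module of the ribbon $(2,2)/(1)$, with $P_1(u)=u+2$ and $P_2(u)=u$.
\end{eg}

\end{document}
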